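\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\modo}[1]{{\left|#1\right|}}
\newcommand{\snormo}[1]{{\mathopen\|#1\mathclose\|}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Blow up for the matrix Navier-Stokes equation]
{Finite time blow up for the Navier-Stokes\\
equation with matrix valued velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let the components of the velocity in the three dimensional
Navier-Stokes equation be symmetric $3\times3$ matrices, multiplied by
the symmetrized product.  The resulting system keeps the Laplacian, the
pressure, the symmetries, the local energy identity and the vorticity
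formulation of the Navier-Stokes equation, as well as every cubic
cancellation of its nonlinear term.  We prove that it has smooth,
compactly supported initial data whose solution blows up in finite time,
with no external force.  In dimension $d\ge3$, with $d\times d$ matrices
and dissipation $(-\Delta)^\alpha$, blow up is possible if and only if
$\alpha<(d+2)/4$.  Thus none of the shared structure can yield global
regularity for the Navier-Stokes equation.
\end{abstract}

\maketitle

This paper is about what happens to the Navier-Stokes equation when the
components of the velocity do not commute.  We show that nearly all of the
structure used in its regularity theory survives, and that smooth
solutions of finite energy can nevertheless blow up in three dimensions,
without a force.  We do not settle the problem for the Navier-Stokes
equation itself, which is the case of $1\times1$ matrices.  Our aim is to
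rule out a wide class of arguments for global regularity.

Write the Navier-Stokes equation on $\R^d$ as
\[
\partial_t v=\Delta v-P\div(v\otimes v),
\]
with $P$ the Leray projection.  Montgomery-Smith \cite{MS} proved blow up
for the cheap Navier-Stokes equation
$\partial_t v=\Delta v+\sqrt{-\Delta}(v^2)$.  He concluded that semigroup
estimates cannot give global regularity, and asked whether some
cancellation in the true bilinear form might do so.  His equation has no
energy identity.  Nor is there a coercive one for the divergence free model
of Gallagher and Paicu \cite{GP}, or for the complex solutions of Li and
Sinai \cite{LS}.  The local model of Plech\'a\v c and \v Sver\'ak \cite{PS}
has an energy identity, but its radial solutions are regular in three
dimensions.  Miller's Fourier restricted model \cite{Mi} was shown to blow up
for dissipation much weaker than the Laplacian.

The closest result to ours is that of Tao \cite{T}, who constructed an
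averaged Navier-Stokes equation on $\R^3$ that obeys the energy identity
and blows up.  His bilinear form is nonlocal, and is designed to carry out
a particular cascade.  As he points out, his example does not obstruct
arguments that control the nonlinear term pointwise, such as the backward
uniqueness method of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, or
arguments that use the algebra of its symbol.  Recently blow up for the
Navier-Stokes equation with a smooth external force was announced in
\cite{O}; see also \cite{LR}.  As far as we know, the problem without
a force remains open.

Let $S_N$ be the space of real symmetric $N\times N$ matrices, with
\[
A\circ B=\tfrac12(AB+BA),\qquad \langle A,B\rangle=\tr(AB).
\]
The {\em matrix Navier-Stokes equation}, for $S_N$ valued functions
$u_1,\dots,u_d,p$ of $(t,x)$, $x\in\R^d$, is
\begin{equation}\label{mns}
\partial_t u_i+\sum_{j=1}^d u_j\circ\partial_j u_i+\partial_i p
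=-\nu(-\Delta)^\alpha u_i,
\qquad \sum_{j=1}^d\partial_j u_j=0 .
\end{equation}
The main case is $d=N=3$ and $\nu=\alpha=1$.  If the matrices are diagonal,
then \eqref{mns} consists of $N$ independent copies of the Navier-Stokes
equation.  In general it is a system of coupled copies, of the kind
introduced into turbulence theory by Kraichnan \cite{Kr}, and by Mou and
Weichman \cite{MW}.  It is invariant under translations, rotations,
Galilean transformations and the usual scaling.

The trilinear form $\langle A\circ B,C\rangle=\tr(ABC)$ is symmetric, so it
is a linear combination of cubes of linear forms.  That is, there are
finitely many $\lambda_l\in\R$ and $A_l\in S_N$ with
$A\circ B=\sum_l\lambda_l\langle A_l,A\rangle\langle A_l,B\rangle A_l$.
Each $v^l=\langle A_l,u\rangle$ is an ordinary divergence free vector field,
and
\begin{equation}\label{copies}
\sum_j u_j\circ\partial_j u=\sum_l\lambda_l A_l\,(v^l\cdot\nabla)v^l .
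\end{equation}
So the norm estimates for the Navier-Stokes bilinear form carry over to
\eqref{mns}.  Furthermore, let $L$ be any linear operator on vector fields,
and apply it to $u$ entry by entry.  Then
\begin{equation}\label{cubic}
\int\sum_{i,j}\langle (Lu)_i,u_j\circ\partial_j u_i\rangle\,dx
=\sum_l\lambda_l\int Lv^l\cdot(v^l\cdot\nabla)v^l\,dx .
\end{equation}
Thus every cancellation, exact or approximate, in an integral
$\int Lv\cdot(v\cdot\nabla)v\,dx$ is inherited by \eqref{mns}.  The operator
$L$ may contain derivatives, weights, cut-offs and Fourier multipliers.
For example, the nonlinear term conserves energy, helicity if $d=3$, and
enstrophy if $d=2$.  When $\nu=\alpha=1$ we have the local energy identity
\[
\tfrac12(\partial_t-\Delta)\modo u^2+\modo{\nabla u}^2
+\sum_j\partial_j\Big\langle u_j,\;p+\tfrac12\sum_i u_i^2\Big\rangle=0 ,
\]
and the curl of \eqref{copies} shows that the vorticity satisfies
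\[
\modo{(\partial_t-\Delta)\omega}
\le C(\modo u\modo{\nabla\omega}+\modo{\nabla u}\modo\omega).
\]
These are the properties on which the arguments of \cite{CKN} and
\cite{ESS} rest.  What has been lost is a flow map, and with it Kelvin's
circulation theorem and the maximum principles.

By a smooth solution on $[0,T)$ we mean one that lies in $C^1([0,T),H^k)$
for every $k$.  Since
$\sum_{i,j}\int\langle w_i,u_j\circ\partial_j w_i\rangle\,dx=0$ for every $w$,
the energy method \cite[Chapter 3]{MB} applies to \eqref{mns} for all
$\nu,\alpha\ge0$, and gives the following.  Each divergence free
$u_0\in H^\infty=\bigcap_k H^k$ has a unique maximal smooth solution, which
locally in time is the limit of the solutions of the frequency truncated
equations.  It can be continued as long as its $H^k$ norm is bounded for one
$k>d/2+1$.  On compact subintervals of its lifespan it depends continuously
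on $u_0$ in $H^\infty$.

\begin{thm}\label{blow-up}
Let $N\ge d\ge3$, $\nu\ge0$ and $0\le\alpha<(d+2)/4$.  Let $q$ be any
positive even integer that is so large that
\[
\gamma=\frac2{d+2}+\frac1q\qquad\text{satisfies}\qquad 2\alpha\gamma<1 .
\]
Then there is divergence free initial data $u_0\in C_c^\infty(\R^d)$ for which
the smooth solution of \eqref{mns} blows up at a finite time $T$.  More
precisely, there are $\epsilon>0$ and a smooth non-zero field $U$, tending to
zero at infinity, such that
\begin{equation}\label{asym}
\modo{(T-t)^{1-\gamma}u(t,(T-t)^\gamma y)-U(y)}\le C(T-t)^\epsilon\modo y
\end{equation}
for $0\le t<T$ and $y\in\R^d$.  For each $\sigma\in\R$ there is $c>0$ such
that, for $t$ close to $T$,
\begin{equation}\label{rates}
\snormo{u(t)}_{L_\infty}\ge c(T-t)^{\gamma-1},\qquad
\snormo{u(t)}_{\dot B^{\sigma,\infty}_\infty}\ge c(T-t)^{\gamma(1-\sigma)-1}.
\end{equation}
\end{thm}

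In the main case we may take $q=12$.  Then the velocity grows at least like
$(T-t)^{-31/60}$, and the norm in the largest scale invariant space
$\dot B^{-1,\infty}_\infty$ grows at least like $(T-t)^{-1/30}$.  By taking
$q$ large we obtain, for any given $\sigma>-d/2$, a solution that is unbounded
in $\dot B^{\sigma,\infty}_\infty$.  So the energy bound cannot be improved to
a bound in $L_p$ for any $p>2$, or in $H^s$ for any $s>0$.  We have found no
earlier example in the literature of an incompressible differential system on
$\R^3$, with the ordinary Laplacian and the scaling and energy identity of
the Navier-Stokes equation, that blows up without a force.

The same solutions give a very simple equation of the type in \cite{T}.  Let
$R\in SO(3)$ act on vector fields by $v^R(x)=Rv(R^{-1}x)$, write $\theta$ for
its angle of rotation, and set
\[
\Pi v=5\int_{SO(3)}(1+2\cos\theta+2\cos2\theta)\,v^R\,dR ,
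\]
where $dR$ is normalized Haar measure.  This is the orthogonal projection onto
the fields of angular momentum two.  It commutes with $\Delta$, with $P$ and
with dilations.

\begin{cor}\label{averaged}
There is an ordinary divergence free vector field $v_0\in C_c^\infty(\R^3)$ for
which the smooth solution of
\[
\partial_t v=\Delta v-\Pi P\div(\Pi v\otimes\Pi v),\qquad v(0)=v_0,
\]
becomes unbounded in finite time.
\end{cor}

So in Tao's theorem it is enough to average over rotations with a scalar
weight, and the equation can be kept exactly scale invariant.

These examples should not be read as evidence that the Navier-Stokes equation
blows up.  The field $v_0$ that we construct is axisymmetric without swirl, so
its true Navier-Stokes evolution is globally smooth \cite{UY}.  Also,
Constantin, Ignatova and Vicol \cite{CIV} have shown that the true Euler
equation has no smooth outgoing self-similar profile with $\gamma<1/2$.  Both
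results use the transport of vorticity by a flow.  Theorem~\ref{blow-up} says
that a proof of global regularity would likewise need some input that fails
for matrices.  We make no claim that our solutions are stable; the proof
adjusts $q/2+1$ parameters in the data.

Our second result is that the range of $\alpha$ is sharp.  For the
Navier-Stokes equation, the sufficiency in the next statement is due to
J.-L.~Lions \cite{Li}.

\begin{thm}\label{sharp}
Let $N\ge d\ge3$, $\nu>0$ and $\alpha\ge0$.  Every divergence free
$u_0\in H^\infty$ has a global smooth solution of \eqref{mns} if and only if
$\alpha\ge(d+2)/4$.
\end{thm}

\noindent
All of the blow up results come from one observation: when $N=d$, equation
\eqref{mns} contains a scalar equation in dimension
\[
n=d+2 .
\]
We regard a function of $r\ge0$ as a radial function on $\R^n$ or on $\R^d$,
as needed, and write $'$ for $\partial_r$.  Set
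\[
\A m(r)=\int_0^1 m(\lambda r)\lambda^{n-1}\,d\lambda ,
\]
so that $\psi=\A m$ is the regular solution of $r\psi'+n\psi=m$.  For
$x\in\R^d$ let
\[
Q(x)=x\otimes x-\frac{\modo x^2}d I\in S_d ,
\]
and for radial $m\in L_2(\R^n)$ define
$\U m=-(d-2)^{-1}P(m\nabla Q)$.

\begin{lem}\label{reduction}
The map $\U$ is a positive multiple of an isometry from the radial functions
in $L_2(\R^n)$ into $L_2(\R^d;S_d^d)$, and it commutes with radial Fourier
multipliers.  If $m\in H^\infty(\R^n)$ is radial and $\psi=\A m$, then
\begin{equation}\label{formula}
(d-2)\,\U m=(2\psi-m)\nabla Q+2(m-n\psi)\frac x{r^2}Q .
\end{equation}
The maximal smooth solution of \eqref{mns} with data $\U m$ has the form
$\U m(t)$, where
\begin{equation}\label{scalar}
\partial_t m=(\A m)\,rm'+\tfrac12m^2-\nu(-\Delta)^\alpha m
\qquad\text{on }\R^n .
\end{equation}
\end{lem}

\begin{proof}
By Bochner's relation \cite[Chapter IV]{SW}, the unitary Fourier transform of
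$m\,x_j$ on $\R^d$ is $-i\xi_j\hat m(\modo\xi)$, where $\hat m$ is the
transform of $m$ on $\R^n$.  The entries of $\nabla Q$ are linear, and so the
transform of $\U m$ is
\[
\frac i{d-2}\,\hat m(\modo\xi)
\Big(\nabla Q(\xi)-\frac{2\xi}{\modo\xi^2}Q(\xi)\Big).
\]
By rotation invariance, the norm of the last factor is a constant times
$\modo\xi$.  The constant is not zero, because $Q$ is not constant on spheres.
This proves the first assertion.

Let $w$ be the right hand side of \eqref{formula}, so that
$w=2\nabla(\psi Q)-m\nabla Q$.  Since $\Delta Q=0$ and $x\cdot\nabla Q=2Q$,
\[
\div w=2\Big(\psi''+\frac{d+3}r\psi'-\frac{m'}r\Big)Q=0 .
\]
By Minkowski's inequality $\psi\in L_2(\R^n)$, and hence $w\in L_2(\R^d)$.
This proves \eqref{formula}.

Next we compute the nonlinear term.  The identity that makes this work is
\[
Q^2=\kappa r^2Q+\frac{d-1}{d^2}r^4I,\qquad\kappa=\frac{d-2}d .
\]
Write $*$ for a smooth radial scalar whose value does not matter.  Taking the
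gradient and the Laplacian of this identity gives
\[
Q\circ\partial_iQ=\tfrac12\kappa r^2\partial_iQ+\kappa x_iQ+*\,x_iI,
\qquad
\sum_j(\partial_jQ)^2=\kappa(d+4)Q+*\,I .
\]
Therefore
\begin{align*}
\sum_jx_jw_j&=-2d\psi Q,\\
\sum_jw_j\circ\partial_jQ
&=\kappa\big((d+4)(2\psi-m)+4(m-n\psi)\big)Q+*\,I\\
&=-\kappa d(2\psi+m)Q+*\,I .
\end{align*}
Also $\partial_jw_i-\partial_iw_j=-(m'/r)(x_j\partial_iQ-x_i\partial_jQ)$.
Write $\equiv$ for equality modulo gradients.  Both $*\,x_iI$ and
$\sum_jw_j\circ\partial_iw_j=\frac12\partial_i\sum_jw_j^2$ are gradients, and so
\begin{align*}
\sum_jw_j\circ\partial_jw_i
&\equiv\frac{m'}r\Big(2d\psi\,Q\circ\partial_iQ
+x_i\sum_jw_j\circ\partial_jQ\Big)\\
&\equiv(d-2)\Big(\psi rm'\,\partial_iQ-\tfrac12\partial_i(m^2)\,Q\Big)\\
&\equiv(d-2)\big(\psi rm'+\tfrac12m^2\big)\partial_iQ .
\end{align*}
By the Cauchy-Schwarz inequality $\modo\psi\le Cr^{-n/2}$, so $r\psi$ is
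bounded.  Hence the first and last expressions are in $L_2(\R^d)$.  Applying
$P$, we find for $u=\U m$ that
\[
P\sum_ju_j\circ\partial_ju=-\U\big(\psi rm'+\tfrac12m^2\big).
\]
It follows that the frequency truncated equations preserve the range of $\U$.
This range is closed, so \eqref{mns} preserves it too.  As $\U$ is injective,
we obtain \eqref{scalar}.
\end{proof}

For $\nu=\alpha=1$, equation \eqref{scalar} is the radial Keller-Segel equation
on $\R^n$ with logistic damping $-\frac12m^2$.  Liu, Wang and Zhou \cite{LWZ}
proved blow up for the Keller-Segel equation on $\R^3$ with damping coefficient
below $1/3$, and remarked that their method extends to coefficients below
$(n-2)/n$ on $\R^n$.  We use their strategy.  It is to take an inviscid
self-similar profile that is very flat at the origin, so that the dissipation
is a perturbation (as in \cite{MRRS}), and to control the unstable Taylor
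coefficients by the choice of the data.  We need higher dimensions, fractional
dissipation and compactly supported $\A m$, so we give a complete proof.  It
uses a pointwise barrier in place of their weighted $L_2$ estimates.

In our case the profile can be written down.  This is because, for $\nu=0$,
equation \eqref{scalar} is the Hunter-Saxton equation \cite{HS} in the variable
$r^n$, and can be solved along characteristics (compare \cite{BPV}).

\begin{lem}\label{profile}
Let $q$ be a positive even integer, and $\gamma=2/n+1/q$.  There is a smooth
radial function $M$ on $\R^n$ such that, with $\Psi=\A M$,
\begin{equation}\label{profile-eq}
M+(\gamma-\Psi)rM'=\tfrac12M^2 .
\end{equation}
Both $M$ and $\Psi$ are positive and decreasing in $r$.  Near the origin
$M=2+O(r^q)$ and $\Psi=2/n+O(r^q)$, and for all $j\ge0$
\begin{equation}\label{decay}
\modo{\nabla^jM}+\modo{\nabla^j\Psi}\le C_j(1+r)^{-j-1/\gamma}.
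\end{equation}
\end{lem}

\begin{proof}
Define $z=z(r)\ge0$ by
\[
r^n=z^{n/q}F(z),\qquad F(z)=1+\frac{2n}{n+q}z+\frac n{n+2q}z^2 ,
\]
and put $M=2/(1+z)$.  The derivative of $z^{n/q}F(z)$ is
$(n/q)z^{n/q-1}(1+z)^2$.  Hence
\[
r\partial_r=\frac{qF(z)}{(1+z)^2}\,z\partial_z,
\qquad
\Psi=\frac1{F(z)}\Big(\frac2n+\frac{2z}{n+q}\Big).
\]
Comparing coefficients gives $(\gamma-\Psi)F=(1+z)^2/q$.  So
$(\gamma-\Psi)r\partial_r=z\partial_z$, and \eqref{profile-eq} becomes the
identity $M+z\partial_zM=2/(1+z)^2$.

Since $r^q=zF(z)^{q/n}$, the function $z$ is a smooth increasing function of
$r^q$ that vanishes at zero.  As $q$ is even, $M$ is smooth on $\R^n$, with the
stated expansion.  It is positive and decreasing, and therefore so is $\Psi$.
At infinity $z$ is comparable to $r^{1/\gamma}$.  The operator $r\partial_r$
preserves the class of rational functions of $z$ that vanish at infinity and
have no poles in $[0,\infty)$.  This class contains $M$ and $\Psi$, and
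\eqref{decay} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow-up}]
We may assume that $N=d$, since matrices can be enlarged by adding zeros.  Note
that $n\ge5$, so $\gamma<1$.  Put $\beta=1-2\alpha\gamma>0$.  Let $T=e^{-s_0}$,
where $s_0$ is large.  We write the solution of \eqref{scalar} as
\[
m(t,x)=\frac1{T-t}\,\mu(s,y),\qquad y=\frac x{(T-t)^\gamma},\qquad
s=-\log(T-t),
\]
and set $h=\mu-M$.  From now on $r=\modo y$.  By \eqref{profile-eq},
\begin{equation}\label{h-eq}
\partial_sh={\mathcal L}h+(\A h)\,rh'+\tfrac12h^2+f ,
\end{equation}
where
\[
{\mathcal L}h=-(\gamma-\Psi)rh'+(M-1)h+rM'\A h,
\qquad f=-\nu e^{-\beta s}(-\Delta)^\alpha\mu .
\]
Lemma~\ref{profile} gives $\gamma-\Psi\ge1/q$ and $0<M\le2$.  We look for data
such that $h$ tends to zero.

Fix an integer $k$ and numbers $\epsilon,\delta>0$ with
\[
k>q+2+2\alpha+\frac n2,\quad \frac kq\ge\frac{n\gamma}2+2,\quad
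\epsilon<\frac1{4q},\quad \delta=2(q+2)\epsilon<\beta .
\]
Constants $C$ will not depend on $s_0$ or on the choice of data below, and $s_0$
will be increased finitely many times.

Let $c(s)=(c_0,\dots,c_{q/2})$ be the vector of Taylor coefficients in
\[
h(s,r)=\sum_{j=0}^{q/2}c_j(s)r^{2j}+O(r^{q+2}).
\]
We have $\A r^{2j}=r^{2j}/(n+2j)$.  So, modulo $O(r^{q+2})$, the operator
${\mathcal L}$ sends $r^{2j}$ to $(1-2j/q)r^{2j}$, with an additional multiple of
$r^q$ when $j=0$.  Thus it acts on $c$ by a triangular matrix $K$ with distinct
non-negative eigenvalues.  Give $\R^{q/2+1}$ an inner product in which the
eigenvectors of $K$ are orthonormal, so that $Kc\cdot c\ge0$.

The function $M-1+\modo{rM'}/n$ tends to $1$ as $r\to0$, and to $-1$ as
$r\to\infty$.  Hence there is a smooth function $g\ge0$, equal to $q+1$ for small
$r$ and to $0$ for large $r$, such that
\begin{equation}\label{weight}
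-\frac gq+M-1+\frac{\modo{rM'}}n\le-\frac1{2q}.
\end{equation}
Let $\varphi$ solve $r\varphi'=g\varphi$, with $\varphi=r^{q+1}$ for small $r$.
It is bounded and non-decreasing.  Define
\[
b(s,r)=e^{-\epsilon s}\varphi(\max\{r,\rho(s)\}),\qquad\rho(s)=e^{-2\epsilon s}.
\]
Then $b$ is non-decreasing in $r$, and for $s\ge s_0$
\begin{equation}\label{b-size}
e^{\epsilon s}e^{-\delta s}\le b\le Ce^{-\epsilon s}.
\end{equation}

Say that the solution is {\em trapped} at time $s$ if
\[
\text{(A)}\ \ \modo{c(s)}\le e^{-\delta s},\qquad
\text{(B)}\ \ \modo{h(s,\cdot)}\le b(s,\cdot),\qquad
\text{(C)}\ \ \snormo{\nabla^kh(s)}_{L_2}\le1 .
\]
At such a time $\snormo\mu_{L_\infty}+\snormo{\nabla^k\mu}_{L_2}\le C$.  We
estimate the low frequencies of $\mu$ by the first norm, and the high frequencies
by the second norm and Sobolev embedding.  This gives
\begin{equation}\label{consequences}
\snormo h_{L_\infty}\le Ce^{-\epsilon s},\qquad
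\snormo h_{C^{q+2}}\le C,\qquad
\snormo f_{C^q}\le Ce^{-\beta s}.
\end{equation}

\medskip\noindent
{\em The initial data.}  Let $\chi$ be a smooth function equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$.  For $a$ in the ball
${\mathcal B}=\{a\in\R^{q/2+1}:\modo a\le e^{-\delta s_0}\}$, set
\[
\mu(s_0)=(n+r\partial_r)\Big(\chi(r/R_0)\Psi
+\chi(r)\sum_{j=0}^{q/2}\frac{a_jr^{2j}}{n+2j}\Big).
\]
The expression in the large parentheses is $\A\mu(s_0)$.  So by \eqref{formula},
the corresponding $u_0=\U m(0)$ lies in $C_c^\infty$.  Also $c(s_0)=a$.  By
\eqref{decay} we may choose $R_0\ge1$, depending on $s_0$ but not on $a$, so that
\[
\snormo{h(s_0)}_{L_\infty}+\snormo{\nabla^kh(s_0)}_{L_2}\le Ce^{-\delta s_0}.
\]
Thus (A) holds at $s_0$, and (B) and (C) hold strictly.

Now suppose that the solution is trapped on $[s_0,s]$.  We show that (B) and (C)
are strict at time $s$, and that if (A) is an equality, then $c$ is crossing the
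boundary transversally.

\medskip\noindent
{\em The inequality} (B).  For $r\le\rho(s)$, Taylor's theorem, (A) and
\eqref{consequences} give
\[
\modo h\le C\modo c+C\rho^{q+2}\le Ce^{-\delta s}<b .
\]
Suppose that $h=\pm b$ at a point with $r>\rho(s)$.  Then $s>s_0$, and near this
point $b=e^{-\epsilon s}\varphi(r)$.  Since (B) holds up to time $s$, at this point
we have $\pm rh'=gb$ and $\pm\partial_sh\ge-\epsilon b$.  Because $b$ is
non-decreasing in $r$, we also have $\modo{\A h}\le b/n$.  Insert these facts into
\eqref{h-eq}, and divide by $\pm b$.  By \eqref{weight}, \eqref{b-size} and
\eqref{consequences},
\begin{align*}
-\epsilon
&\le-\frac gq+M-1+\frac{\modo{rM'}}n+\frac{gb}n+\frac b2+\frac{\modo f}b\\
&\le-\frac1{2q}+Ce^{-\epsilon s}+Ce^{(\delta-\beta)s}.
\end{align*}
This is false for large $s_0$.  So $\modo h<b$ everywhere.  As $h(s)$ tends to zero
at infinity, it follows that $\sup\modo h/b<1$.

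\medskip\noindent
{\em The inequality} (C).  Put $H=\snormo{\nabla^kh}_{L_2}$ and
$\eta=\snormo h_{L_\infty}\le1$, where $\nabla^k$ is the full tensor of derivatives
of order $k$.  In terms of the vector fields $V=(\gamma-\Psi)y$ and $W=(\A h)y$ on
$\R^n$, equation \eqref{h-eq} reads
\[
\partial_sh+V\cdot\nabla h=(M-1)h+W\cdot\nabla M+W\cdot\nabla h+\tfrac12h^2+f .
\]
Since $\Psi$ is decreasing,
\[
\nabla V=(\gamma-\Psi)I-\Psi'\,\frac{y\otimes y}r\ge\frac1qI,
\qquad\div V=n\gamma-M\le n\gamma .
\]
Similarly $\nabla W=(\A h)I+(h-n\A h)\,y\otimes y/r^2$, so
$\snormo{\nabla W}_{L_\infty}\le C\eta$.  As $W$ is curl free with divergence $h$,
Plancherel's theorem gives $\snormo{\nabla^{k+1}W}_{L_2}=H$.  The
Gagliardo-Nirenberg inequality \cite{N} now yields
\begin{equation}\label{GN}
\snormo{\nabla^jh}_{L_{2k/j}}+\snormo{\nabla^{j+1}W}_{L_{2k/j}}
\le C\eta^{1-j/k}H^{j/k}\qquad(0\le j\le k).
\end{equation}
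By \eqref{decay}, $\nabla^jM$ and $\nabla^{j+1}V$ are in $L_{2k/j}$ for
$1\le j\le k$.

Apply $\nabla^k$ to the equation, multiply by $\nabla^kh$, and integrate.  (The
unbounded coefficient $\gamma y$ causes no difficulty.  It disappears if the
computation is done in the variables $(t,x)$, where $m$ is $C^1$ with values in
$H^\infty$.)  The terms in which at most one derivative falls on $V$, together with
$(M-1)\nabla^kh$, contribute at most
\[
\Big(\frac{n\gamma}2-\frac kq+1\Big)H^2\le-H^2
\]
to $\frac12\frac d{ds}H^2$.  Suppose that $H=1$.  By H\"older's inequality and
\eqref{GN}, the remaining products have the following $L_2$ norms:
\[
\begin{array}{lll}
\nabla^{j+1}V\,\nabla^{k-j}h,\quad\nabla^jM\,\nabla^{k-j}h
&(1\le j\le k)&\text{at most }C\eta^{j/k},\\[2pt]
\nabla^{j+1}W\,\nabla^{k-j}M
&(0\le j<k)&\text{at most }C\eta^{1-j/k},\\[2pt]
\nabla^{j+1}W\,\nabla^{k-j}h,\quad\nabla^jh\,\nabla^{k-j}h
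&(0\le j\le k)&\text{at most }C\eta .
\end{array}
\]
The term $W\cdot\nabla\nabla^kM$ has $L_2$ norm at most $C\eta$, by \eqref{decay}
and $\modo W\le\eta r$.  The term $W\cdot\nabla\nabla^kh$ contributes
$-\frac12\int h\modo{\nabla^kh}^2\le\eta$.  Finally, $(-\Delta)^\alpha$ is a
non-negative operator, so
\[
\int\nabla^kf\cdot\nabla^kh\,dy
\le\nu e^{-\beta s}\snormo{(-\Delta)^\alpha\nabla^kM}_{L_2}\le Ce^{-\beta s}.
\]
Altogether, if $H=1$ then
\[
\tfrac12\tfrac d{ds}H^2\le-1+Ce^{-\epsilon s/k}+Ce^{-\beta s}<0 .
\]
This is impossible, since $s>s_0$ and $H\le1$ at earlier times.  So (C) is strict.

\medskip\noindent
{\em The inequality} (A).  The Taylor coefficients up to order $q$ of
$(\A h)rh'+\frac12h^2$ are quadratic forms in $c$.  Hence \eqref{h-eq} and
\eqref{consequences} give
$\modo{\frac d{ds}c-Kc}\le C\modo c^2+Ce^{-\beta s}$.  If $\modo c=e^{-\delta s}$,
then $Kc\cdot c\ge0$ implies that
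\begin{equation}\label{exit}
\frac d{ds}\big(e^{\delta s}\modo c\big)
\ge\delta-Ce^{-\delta s}-Ce^{(\delta-\beta)s}>0 .
\end{equation}

\medskip\noindent
{\em The choice of $a$.}  Let $s^*(a)$ be the supremum of those $s$ for which the
solution exists and is trapped on $[s_0,s]$.  Suppose that $s^*(a)<\infty$ for every
$a\in{\mathcal B}$.  By Lemma~\ref{reduction}, (C) and the energy identity, the $H^k$
norm of $u$ stays bounded up to the time corresponding to $s^*(a)$.  So the solution
continues beyond this time, and it is trapped at $s^*(a)$.  There (B) and (C) are
strict, and hence (A) is an equality.  By \eqref{exit}, the inequality (A) is strict
for $s_0\le s<s^*(a)$, and fails just after $s^*(a)$.  Continuous dependence on the
data now shows that $s^*$ is continuous on ${\mathcal B}$.  Also \eqref{exit} shows
that $s^*=s_0$ on $\partial{\mathcal B}$.  Thus
\[
a\mapsto e^{\delta(s^*(a)-s_0)}\,c(s^*(a))
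\]
is a continuous retraction of ${\mathcal B}$ onto its boundary, which contradicts
Brouwer's theorem.

So for some $a$ the solution exists on $[0,T)$ and is always trapped.  In particular
$\snormo h_{L_\infty}\le C(T-t)^\epsilon$.  Define $U$ by formula \eqref{formula},
with $M$ and $\Psi$ in place of $m$ and $\psi$.  It is smooth, and
$U(y)=O(\modo y^{1-1/\gamma})$ at infinity.  It is not zero, since
\begin{equation}\label{radial-part}
(d-2)\sum_jy_jU_j=-2d\Psi Q .
\end{equation}
Formula \eqref{formula} is linear in $m$, and its right hand side is at most
$C\modo x\snormo m_{L_\infty}$.  Applied to $h$, this gives \eqref{asym}, and with it
the first bound in \eqref{rates}.

As $U$ is not a polynomial, there is a Schwartz function $\phi$, whose Fourier
transform has compact support away from the origin, with $(\phi*U)(0)\ne0$.  Let
$\ell=(T-t)^\gamma$ and $\phi_\ell(x)=\ell^{-d}\phi(x/\ell)$.  By \eqref{asym},
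\[
(T-t)^{1-\gamma}(\phi_\ell*u(t))(0)\to(\phi*U)(0)\qquad\text{as }t\to T .
\]
Since
$\snormo{\phi_\ell*u}_{L_\infty}\le C\ell^\sigma\snormo u_{\dot B^{\sigma,\infty}_\infty}$,
the second bound in \eqref{rates} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{averaged}]
Let $u$ be the solution constructed above, with $d=N=3$ and $\nu=\alpha=1$.  Its
components lie in the space ${\mathcal V}\subset S_3$ of traceless matrices, which is
the irreducible representation of $SO(3)$ of spin two.  For $A\in{\mathcal V}$ put
$u_A=\langle A,u\rangle$.  By \eqref{formula} we have $(u_A)^R=u_{RAR^{-1}}$, and so
$\Pi u_A=u_A$.

Fix $t$, and consider the symmetric bilinear map
\[
G(A,B)=\tfrac12\Pi P\div(u_A\otimes u_B+u_B\otimes u_A).
\]
It is equivariant, and takes values in the range of $\Pi$.  The symmetric square of
${\mathcal V}$ is the sum of the representations of spins $0$, $2$ and $4$, each
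occurring once, and $G$ vanishes on the first and the last.  The same is true of the
non-zero equivariant map $(A,B)\mapsto(A\circ B)_0$, where the subscript denotes the
traceless part.  Hence $G(A,B)=\Gamma((A\circ B)_0)$ for some linear map $\Gamma$.

Let $(E_a)$ be an orthonormal basis of ${\mathcal V}$.  The operator
\[
A\mapsto\sum_{a,b}\langle A,E_a\circ E_b\rangle(E_a\circ E_b)_0
\]
on ${\mathcal V}$ is equivariant, positive semidefinite and non-zero.  By Schur's
lemma it is multiplication by a constant $\lambda>0$.  Pair \eqref{mns} with $A$ and
apply $\Pi P$, to get
\[
\partial_tu_A-\Delta u_A
=-\sum_{a,b}\langle A,E_a\circ E_b\rangle G(E_a,E_b)=-\lambda\Gamma(A).
\]
Now take $A=\operatorname{diag}(2,-1,-1)$.  Then $(A\circ A)_0=A$, and so
$\Gamma(A)=\Pi P\div(u_A\otimes u_A)$.  Therefore $v=\lambda u_A$ solves the stated
equation.  By \eqref{radial-part} we have $\langle A,U\rangle\ne0$, and so $v$ becomes
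unbounded by \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $\alpha<(d+2)/4$, apply Theorem~\ref{blow-up} with $q$ large.  Suppose that
$\alpha\ge\alpha_0=(d+2)/4$, and note that $1<\alpha_0<d/2$.  Write
$\Lambda=\sqrt{-\Delta}$, and fix $k>d/2+1$.  The numbers defined by
\[
\frac1{p_1}=\frac12-\frac{\alpha_0}d,\qquad\frac1{p_2}=\frac12-\frac{\alpha_0-1}d
\]
satisfy $1/p_1+1/p_2=1/2$.  So the fractional Leibniz rule and Sobolev embedding give
\[
\snormo{\Lambda^{k+1-\alpha_0}(u_j\circ u_i)}_{L_2}
\le C\snormo u_{L_{p_1}}\snormo{\Lambda^{k+1-\alpha_0}u}_{L_{p_2}}
\le C\snormo{\Lambda^{\alpha_0}u}_{L_2}\snormo{\Lambda^ku}_{L_2}.
\]
The nonlinear term in \eqref{mns} equals $\sum_j\partial_j(u_j\circ u_i)$, and hence
\[
\tfrac12\tfrac d{dt}\snormo{\Lambda^ku}_{L_2}^2+\nu\snormo{\Lambda^{k+\alpha}u}_{L_2}^2
\le C\snormo{\Lambda^{\alpha_0}u}_{L_2}\snormo{\Lambda^ku}_{L_2}
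\snormo{\Lambda^{k+\alpha_0}u}_{L_2}.
\]
The last factor is at most
$\snormo{\Lambda^{k+\alpha}u}_{L_2}+\snormo{\Lambda^ku}_{L_2}$.  By Young's inequality,
\[
\tfrac d{dt}\snormo{\Lambda^ku}_{L_2}^2
\le C\big(1+\snormo{\Lambda^{\alpha_0}u}_{L_2}^2\big)\snormo{\Lambda^ku}_{L_2}^2 .
\]
The energy identity shows that the coefficient is integrable on bounded time
intervals.  By Gronwall's inequality the $H^k$ norm stays bounded on such intervals,
and the solution is global.
\end{proof}

\end{document}
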